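# Finite approximation of local Keisler measures: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon proved that a local Keisler measure for an NIP formula is generically stable if and only if it is finitely approximable. We give a short proof from the definitions, using only Ramsey's theorem and limits along an ultrafilter. It needs no probability, no integration, no convex duality and no reduction to a countable model.

## 1. The theorem

Let $\mathcal U$ be a monster model of an arbitrary theory, and let $M\prec\mathcal U$ be small. We identify truth values with $0$ and $1$, and write $[n]=\{1,\dots,n\}$. A formula $\varphi(x;y)$ is *NIP* if there is a finite bound on the size of the subsets of $\mathcal U^x$ shattered by its instances.

Let $\Delta_\varphi$ be the set of Boolean combinations $\theta(x;z)$ of formulas $\varphi(x;y_1),\dots,\varphi(x;y_e)$, where $e\ge1$ and $z=(y_1,\dots,y_e)$. The sets defined by $\theta(x;b)$, for $\theta\in\Delta_\varphi$ and $b\in\mathcal U^z$, form a Boolean algebra. A *$\varphi$-measure* is a finitely additive probability measure $\mu$ on this algebra. We say that $\mu$ is:

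- *finitely satisfiable in $M$* if every set of positive measure meets $M^x$;
- *$\theta$-definable over $M$* if, for every $\varepsilon>0$, there is a finite partition of $\mathcal U^z$ into $M$-definable sets such that $|\mu(\theta(x;b))-\mu(\theta(x;b'))|<\varepsilon$ whenever $b,b'$ lie in the same part;
- *$\theta$-approximable over $M$* if, for every $\varepsilon>0$, there are $a_1,\dots,a_s\in M^x$, not necessarily distinct, such that
$$\Big|\frac1s\sum_{i=1}^s\theta(a_i;b)-\mu(\theta(x;b))\Big|<\varepsilon\qquad\text{for all }b\in\mathcal U^z.$$

As in [G1], $\mu$ is *generically stable over $M$* if it is finitely satisfiable in $M$ and $\theta$-definable over $M$ for all $\theta\in\Delta_\varphi$. It is *finitely approximable over $M$* if it is $\theta$-approximable over $M$ for all $\theta\in\Delta_\varphi$.

**Theorem** (Gannon [G1]). *Let $\varphi$ be NIP. A $\varphi$-measure is generically stable over $M$ if and only if it is finitely approximable over $M$.*

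## 2. Earlier proofs, and what is new

Hrushovski, Pillay and Simon [HPS] proved the global version for NIP theories, using Morley products and probabilistic estimates of Vapnik–Chervonenkis (VC) type.

Gannon's proof of the local theorem starts by placing the function $b\mapsto\mu(\theta(x;b))$ in the pointwise closure of the finite averages. It then takes five steps.

1. A coheir argument reduces the problem to a countable model.
2. The VC theorem shows that the family of averages is NIP, a result implicit in Ben Yaacov [B].
3. The Bourgain–Fremlin–Talagrand theorem gives a pointwise convergent sequence of averages.
4. Riesz representation and dominated convergence make that sequence weakly convergent.
5. Mazur's lemma gives uniform approximation.

Gannon later showed that $\varphi$-definability and finite satisfiability imply $\varphi$-approximability over any small model [G2, Theorem 6.4]. Khanaki [K1, Appendix] gave another function-theoretic proof of finite approximability in NIP theories.

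The shortest route I know from existing results also rests on analysis. A uniform law of large numbers, or Talagrand's theory of stable sets of functions, shows that pointwise convergent nets of averages converge in mean for every Radon measure (see [K2, §§2 and 4]). Riesz representation and Hahn–Banach then finish the proof. This route is short because the quoted theorems do the work.

**What is new here is the proof.** It uses none of the tools in steps 1–5 and no substitute law of large numbers. As far as I know, no earlier proof avoids them. It consists of two short lemmas about the error functions of finite averages.

- **Lemma 1** bounds the size of a shattered family of errors. It replaces step 2 by counting alternations.
- **Lemma 2**, the main point, gives arbitrarily long lists of errors such that, at every parameter, the errors that are large there form a shattered family. It replaces steps 1, 3, 4 and 5 by one iterated limit.

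So only boundedly many errors in the list are large at any one parameter, and their mean is uniformly small.

## 3. The proof

Say that $(b_1,\dots,b_r)$ *omits* the word $w\in\{0,1\}^r$ for $\theta$ if no $a\in\mathcal U^x$ has $(\theta(a;b_1),\dots,\theta(a;b_r))=w$. We use two textbook observations (cf. [S1, Chapter 2]).

**(A)** *If all increasing $r$-tuples from a sequence omit the same word $w$, then each $\theta(a;\cdot)$ changes value at most $2r-2$ times along the sequence.*

Indeed, a binary sequence with $2r-1$ changes contains $(01)^r$ or $(10)^r$ as a subsequence, and hence contains $w$.

**(B)** *If $\varphi$ is NIP and $\theta\in\Delta_\varphi$, there is $r\geq 1$ such that every $r$-tuple from $\mathcal U^z$ omits some word for $\theta$.*

This just says that NIP is preserved by Boolean combinations and by exchanging the variables. A proof is recalled in §4.

### Generically stable implies finitely approximable

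Fix $\theta(x;z)\in\Delta_\varphi$ and $0<\varepsilon<1$. Assume that $\mu$ is finitely satisfiable in $M$ and $\theta$-definable over $M$.

Let $K=S_z(M)$, a compact Hausdorff space. For $p\in K$, a realization $b$ of $p$, and $a\in M^x$, put
$$\theta_a(p)=\theta(a;b),\qquad f(p)=\mu(\theta(x;b)).$$
Each $\theta_a$ is continuous. The partitions given by $\theta$-definability are clopen partitions of $K$, so $f$ is well defined and continuous.

Let $C$ be the set of *errors*
$$g=\sum_{i=1}^s\lambda_i\theta_{a_i}-f\qquad\Big(s\ge1,\ a_i\in M^x,\ \lambda_i\in\mathbb Q_{\ge0},\ \sum_i\lambda_i=1\Big).$$
These are continuous functions $K\to[-1,1]$, and $C$ is closed under finite averages. After clearing denominators, each $g\in C$ is the error of an unweighted average. Since $\varepsilon$ is arbitrary, it suffices to find $g\in C$ with $|g|<3\varepsilon$ on $K$.

Call a finite indexed family $(g_i)_{i\in J}$ in $C$ *shattered* if every $I\subseteq J$ has a *witness*: a point $p\in K$ with
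$$|g_i(p)|\ge2\varepsilon\quad(i\in I),\qquad |g_i(p)|\le\varepsilon\quad(i\in J\setminus I).$$
Subfamilies of shattered families are shattered.

**Lemma 1.** *There is $n$ such that every shattered family $(g_i)_{i\in J}$ has $|J|<n$.*

*Proof.* Take $r$ from (B) and an integer $m\ge2r/\varepsilon$. Given $q_1,\dots,q_N\in K$, colour each pair $k<k'$ according to whether $f(q_k)\le f(q_{k'})$. Also fix realizations of the $q_k$, and colour each increasing $r$-tuple by a word that it omits. By Ramsey's theorem we can fix $N$, depending only on $r$ and $m$, so that there is always a set $k_0<\dots<k_m$ homogeneous for both colourings.

Along $q_{k_0},\dots,q_{k_m}$ the function $f$ is monotone, so its total variation is at most $1$. By (A), each $\theta_a$ has total variation at most $2r-2$. The triangle inequality gives
$$\sum_{t=1}^m|g(q_{k_t})-g(q_{k_{t-1}})|\le2r-1\qquad\text{for all }g\in C.\tag{1}$$

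Put $n=2^N$, and suppose a family of size $n$ is shattered. Index it as $(g_S)_{S\subseteq[N]}$, and let $q_k$ be a witness for $\{S:k\in S\}$. Thus $|g_S(q_k)|\ge2\varepsilon$ if $k\in S$, and $|g_S(q_k)|\le\varepsilon$ otherwise. Choose $k_0<\dots<k_m$ as above, and let $S=\{k_t:t\text{ even}\}$. For $g=g_S$, every term in (1) is at least $\varepsilon$. So the sum is at least $m\varepsilon\ge2r$, a contradiction. ∎

**Lemma 2.** *For every $\ell\ge1$ there are $g_1,\dots,g_\ell\in C$ such that, for every $p\in K$, the subfamily indexed by $J(p)=\{i:|g_i(p)|\ge2\varepsilon\}$ is shattered.*

*Proof.* Any finitely many instances $\theta(x;b)$ generate a finite Boolean algebra. Pick a point of $M^x$ in each atom of positive measure, and weight it by the measure of that atom. The resulting weighted average agrees with $\mu$ on the given instances. Approximating the weights by rationals, we see that the sets
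$$\{g\in C:|g(p)|<\delta\}\qquad(p\in K,\ \delta>0)$$
have the finite intersection property. Fix an ultrafilter on $C$ containing them all, and write $\lim_g$ for the limit along it. Then
$$\lim_g|g(p)|=0\qquad\text{for all }p\in K.\tag{2}$$

For each $I\subseteq[\ell]$ and each tuple $g_I=(g_i)_{i\in I}\in C^I$, choose a point $p_I(g_I)\in K$ at which $|g_i|\ge2\varepsilon$ for all $i\in I$, if such a point exists. Otherwise choose $p_I(g_I)$ arbitrarily. We claim that
$$\lim_{g_1}\cdots\lim_{g_\ell}\,\big|g_j\big(p_I(g_I)\big)\big|=0\qquad\text{whenever }j\in[\ell]\setminus I.\tag{3}$$

To see this, fix $g_1,\dots,g_{j-1}$. Since $K$ is compact Hausdorff, the point
$$p^*=\lim_{g_{j+1}}\cdots\lim_{g_\ell}\,p_I(g_I)$$
exists; when $j=\ell$, no limit is taken. Since $j\notin I$, **this point does not depend on $g_j$**. By continuity of $g_j$, the limits over $g_{j+1},\dots,g_\ell$ in (3) give $|g_j(p^*)|$. By (2), the limit of this over $g_j$ is $0$. This proves (3).

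Iterated ultrafilter limits preserve finite sums and weak inequalities. So by (3) there is a tuple $(g_1,\dots,g_\ell)\in C^\ell$ with
$$\sum_{I\subseteq[\ell]}\ \sum_{j\in[\ell]\setminus I}\big|g_j\big(p_I(g_I)\big)\big|<\varepsilon.\tag{4}$$

Let $p\in K$ and $I\subseteq J(p)$. At $p$ we have $|g_i|\ge2\varepsilon$ for all $i\in I$, so the same holds at $p_I(g_I)$ by its choice. By (4), $|g_j|<\varepsilon$ at $p_I(g_I)$ for every $j\notin I$. Hence $p_I(g_I)$ is a witness for $I$. ∎

To finish, take $n$ from Lemma 1, an integer $\ell\ge n/\varepsilon$, and $g_1,\dots,g_\ell$ from Lemma 2. Then $|J(p)|<n$ for every $p\in K$. So $g=\frac1\ell\sum_i g_i\in C$ satisfies
$$|g(p)|\le2\varepsilon+\frac{|J(p)|}{\ell}<3\varepsilon\qquad\text{for all }p\in K.$$
Thus $\mu$ is $\theta$-approximable over $M$.

### Finitely approximable implies generically stable

This direction is standard. Given $\theta$ and $\varepsilon$, choose $a_1,\dots,a_s\in M^x$ approximating $\mu$ on $\theta$ with error less than $\varepsilon/2$. Partition $\mathcal U^z$ by the truth values of $\theta(a_1;z),\dots,\theta(a_s;z)$. The average is constant on each part, so this partition witnesses $\theta$-definability for $\varepsilon$.

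If $\mu(\theta(x;b))>0$, choose an approximation with error less than $\mu(\theta(x;b))$. Its average at $b$ is positive, so some $a_i\in M^x$ satisfies $\theta(x;b)$. Hence $\mu$ is finitely satisfiable in $M$. This proves the theorem. ∎

## 4. Remarks

**Proof of (B).** Suppose $\varphi$ shatters no set of size $d$, and put $r_0=2^d$. If a tuple $(b_S)_{S\subseteq[d]}$ omitted no word, we could choose $a_1,\dots,a_d$ with $\varphi(a_k;b_S)\Leftrightarrow k\in S$. These would form a shattered set of size $d$. So (B) holds for $\varphi$ with $r_0$.

Now let $\theta$ be a Boolean combination of $\varphi(x;y_1),\dots,\varphi(x;y_e)$. Apply Ramsey's theorem and (A) to each of the $e$ coordinates. For $r$ large, every $r$-tuple of parameters then has a subsequence of length $2er_0$ along which each $\theta(a;\cdot)$ changes value at most $e(2r_0-2)<2er_0-1$ times. So the tuple omits every word that alternates along that subsequence. ∎

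**Scope.** The forward direction used definability only for the one formula $\theta$, and used no countability assumption. So it also proves [G2, Theorem 6.4]. Applied to each formula of an NIP theory, it gives the result of [HPS] that definable, finitely satisfiable global measures are finitely approximable. Like the theorem in [G1], it gives no bound on the number $s$ of points.

**Credit for ideas.** The translation into functions on $S_z(M)$ and the pointwise approximation at the start of Lemma 2 come from [G1]. The statement of Lemma 1 is a variant of the known fact that averaging preserves NIP [B; G1, §3]. The reading of bounded alternation as bounded variation appears in [K1].

Identity (3) is akin to the commutation of definable types with finitely satisfiable types [S1, Chapter 2], and to the Brunel–Sucheston unconditionality of spreading models of weakly null sequences. The last step, averaging functions that are rarely large at the same point, is in the spirit of Pták [P]. Simon's proof of a non-uniform $(p,q)$-theorem [S2] is an earlier case of compactness replacing the VC theorem and convex duality.
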